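# Revealing POMDPs with automaton objectives, and a larger decidable class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asadi, Chatterjee, Lurie and Saona showed that, for revealing POMDPs with a parity condition on the states, limit-sure winning is EXPTIME-complete and the value can be approximated in EXPTIME. This does not cover general ω-regular specifications, because the product with an automaton need not be revealing. We introduce *block-revealing* POMDPs. This class is closed under such products and contains both the revealing and the posterior-deterministic POMDPs. For the whole class, with objectives given by deterministic parity automata, limit-sure winning is EXPTIME-complete and the value can be approximated in doubly exponential time. Approximation is EXPTIME-complete for revealing POMDPs with automata of bounded size, and for posterior-deterministic POMDPs with arbitrary automata.

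## 1. Introduction

A POMDP has finite sets $S,A,Z$ of states, actions and signals, a transition function $\delta:S\times A\to\Delta(S\times Z)$, and an initial belief $b_0\in\Delta(S)$. A policy sees only past actions and signals.

An objective is given by a *deterministic parity automaton* (DPA). It has states $Q$, an initial state $q_0$, updates $q_{t+1}=\mathrm{next}(q_t,s_t,a_t)$, and priorities $\mathrm{pri}:Q\times S\to\mathbb N$. A play wins if $\liminf_t \mathrm{pri}(q_t,s_t)$ is even. DPAs express all ω-regular properties of the state–action sequence, including LTL. A parity condition on states is the case $|Q|=1$.

The *value* is the supremum of the winning probability over policies. The *limit-sure problem* asks whether the value is 1. The *approximation problem* asks for the value up to an additive error $\varepsilon$. All numbers in the input, including $\varepsilon$, are rationals written in binary.

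### Previous results

Both problems are undecidable for general POMDPs (see [1, 11]). Positive results are known for two incomparable classes.

A POMDP is **revealing** if every possible transition $s\xrightarrow{a}s'$ can emit a signal that, under action $a$, identifies $s'$.

- For parity conditions on states, Belly et al. [3] proved that almost-sure winning is EXPTIME-complete.
- For the same objectives, Asadi, Chatterjee, Lurie and Saona [1] proved that optimal policies exist, that the limit-sure problem is EXPTIME-complete, and that approximation is in EXPTIME.
- Asadi, Chatterjee and Lurie [2] then proved that approximating the long-run average value is EXPTIME-complete.

A POMDP is **posterior-deterministic** if the state, action and signal determine the next state.

- Fijalkow et al. [8] proved that the reachability value can be approximated.
- Bordais and Raskin [4] approximate parity values in the subclass of multi-environment MDPs, in EXPSPACE for binary probabilities. Through an exponential reduction they also treat posterior-deterministic POMDPs with observable priorities.

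The results on revealing POMDPs do not extend to DPAs by the usual product construction. A revelation shows the current state, but not the state of the automaton. After one missed observation, the controller may never learn whether a given state has been visited an even number of times. Such uncertainty accumulates, and the belief need never return to a Dirac measure.

### The new class

**Definition.** A POMDP with a given partition $S=\bigsqcup_{y\in Y}S_y$ into nonempty *blocks* is **block-revealing** if the following hold.

- **(B1)** There are stochastic kernels $P,O$ with $\delta(s,a)(s',z)=P(s'\mid s,a)\,O(z\mid u,a,y)$ for all $s\in S_u$ and $s'\in S_y$.
- **(B2)** For all $s,a,y$, at most one $s'\in S_y$ has $P(s'\mid s,a)>0$.
- **(B3)** If $P(s'\mid s,a)>0$ with $s\in S_u$ and $s'\in S_y$, then some signal $z$ with $O(z\mid u,a,y)>0$ is emitted under $a$ only by transitions into $S_y$.

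Thus only the block has to be revealed, and only occasionally. The *width* is the largest size of a block. The POMDP is *lumpable* if $P(S_y\mid s,a)$ depends on $s$ only through its block.

The definition has the following immediate consequences.

1. Revealing POMDPs are exactly the block-revealing POMDPs of width 1. They are lumpable.
2. A posterior-deterministic POMDP becomes block-revealing when the last signal is stored in the state. The blocks are $S\times\{z\}$, and the new block is always observed.
3. The product with a deterministic automaton reading states and actions is block-revealing, with blocks $S_y\times Q$ and the same $O$. Products preserve lumpability.

The class also contains revealing POMDPs whose transition kernel is an unknown member of a finite list, given a prior and a common revealing sensor.

### New results

**Theorem 1.** For block-revealing POMDPs:

- **(a)** The limit-sure problem for DPA objectives is EXPTIME-complete.
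- **(b)** The value of a DPA objective can be approximated in doubly exponential time.
- **(c)** The long-run average value can be approximated by an algorithm.

**Theorem 2.** For revealing POMDPs with DPA objectives:

- **(a)** Optimal policies exist. Hence limit-sure and almost-sure winning coincide, and both are EXPTIME-complete.
- **(b)** The value can be approximated in time $2^{|Q|!\cdot\mathrm{poly}(\text{input size})}$, which is exponential for each fixed $|Q|$.
- **(c)** Approximation is EXPTIME-hard, already for reachability and for every fixed $\varepsilon<1/2$.

**Theorem 3.** For posterior-deterministic POMDPs with DPA objectives, approximation is EXPTIME-complete.

The main results of [1] are the case $|Q|=1$ of Theorem 2(a,b). Theorem 2(c) gives a matching lower bound.

Theorem 1(a) cannot be proved as in [1], by showing that limit-sure and almost-sure winning coincide. They differ in our class, for example when the task is to guess which of two biased coins is being tossed.

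Proposition 11 shows that approximation becomes undecidable for revealing POMDPs if the automaton may also read the signals.

Two gaps remain. We do not know whether Theorem 1(b) holds in single exponential time, and we give no time bound in Theorem 1(c).

**Method.** We reduce parity objectives to optimal stopping and analyse stopping by a maximum principle on beliefs. Lemma 5 is a belief-space form of the classical collapse of end components [7]. The distinction between informative and uninformative actions goes back to Raskin and Sankur [12]. It is used in [8] together with the deletion of small probabilities. Grid approximation is standard [10, 1].

## 2. One step of the belief process

Fix a block-revealing POMDP with $n$ states and width $m$. Let $R\ge4n^2$ be a common denominator of the entries of $P$ and $O$, of polynomial bit length. Put
$$N=n\cdot m!,\qquad K=2R^2 .$$

Lipschitz constants refer to total variation distance, and $\|\cdot\|$ is the Euclidean norm. The *successors* of a belief $b$ under an action $a$ are its Bayesian updates by signals of positive probability. We write $E_aF(b)$ for the expected value of $F$ at the successor.

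A set of states is *clean* if it lies in one block. A belief is clean if its support is. For any belief and action, some pair (current block, next block) has probability at least $n^{-2}$. By (B3),
$$\text{some clean successor has probability at least }R^{-2}.\tag{1}$$

Let $\lambda_y(s)=P(S_y\mid s,a)$. When $\lambda_y(s)>0$, let $f_y(s)$ be the state given by (B2). The action $a$ is omitted from this notation.

Let $b$ be supported in $S_u$, and put $\pi_y=\sum_s b(s)\lambda_y(s)$. For $\pi_y>0$ define
$$\hat b^y(s)=b(s)\lambda_y(s)/\pi_y,$$
and let $b^y$ be the image of $\hat b^y$ under $f_y$. We call $b^y$ a *revealed successor* of $b$. It is clean, and its support is no larger in size than that of $b$.

By (B1), the unnormalised update of $b$ by a signal $z$ is $\sum_yO(z\mid u,a,y)\,\pi_y b^y$. Together with (B3), this shows that
$$b^y\text{ is a successor of probability at least }\pi_y/R.\tag{2}$$
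By Jensen's inequality, it also shows that every convex $F$ satisfies
$$E_aF(b)\le\sum_y\pi_yF(b^y).\tag{3}$$

The action $a$ is *informative* at $b$ if some $\lambda_y$ is nonconstant on $\operatorname{supp}b$. It is *neutral* if it is uninformative and every $f_y$ with $\pi_y>0$ is injective on $\operatorname{supp}b$. Both notions depend only on the support.

Under a neutral action, each revealed successor is a *rearrangement* of $b$: it has the same weights, placed injectively in some block. A clean belief has at most $N$ rearrangements. In a lumpable POMDP, no action is informative at a clean belief.

**Lemma 4.** Let $b$ be clean. Then $\sum_y\pi_y\|b^y\|^2\ge\|b\|^2$, with strict inequality unless $a$ is neutral. If $a$ is informative and all positive weights of $b$ are at least $\tau$, the difference is at least $(\tau/R)^2$.

*Proof.* We have $\|b^y\|\ge\|\hat b^y\|$, strictly if $f_y$ merges two states of positive weight. Since $\sum_y\pi_y\hat b^y=b$,
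$$\sum_y\pi_y\|\hat b^y\|^2=\|b\|^2+\sum_y\pi_y\|\hat b^y-b\|^2 .$$
This settles the uninformative case, where $\hat b^y=b$.

If $a$ is informative, two of the distributions $(\lambda_y(s))_y$ with $s\in\operatorname{supp}b$ are at $\ell_1$-distance at least $2/R$. One of them therefore satisfies $\sum_y|\lambda_y(s)-\pi_y|\ge1/R$. For that $s$,
$$\sum_y\pi_y\big(\hat b^y(s)-b(s)\big)^2\ge\Big(b(s)\sum_y|\lambda_y(s)-\pi_y|\Big)^2\ge\big(b(s)/R\big)^2.\qquad\square$$

## 3. Stopping problems

Let $g$ be a maximum of finitely many linear forms on $\Delta(S)$ with coefficients in $[0,1]$. Define
$$V_0=g,\qquad V_{t+1}=\max\{g,\ \max_aE_aV_t\},\qquad V=\sup_tV_t .$$
Here $V_t$ is the optimal payoff when the controller must stop within $t$ steps and then receives $g$ of the current belief. Deterministic policies attain it.

The sequence $V_t$ is increasing. Each $V_t$, and $V$, is a supremum of linear forms with coefficients in $[0,1]$, and so is convex and 1-Lipschitz. Moreover $V=\max\{g,\max_aE_aV\}$.

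Call $b$ *terminal* if $V(b)=g(b)$. Call $a$ *optimal* at $b$ if $E_aV(b)=V(b)$.

**Lemma 5 (exit lemma).** From every clean belief $b$, a sequence of fewer than $N$ revealed steps under optimal neutral actions leads to a belief that is terminal or has an optimal non-neutral action.

*Proof.* Let $\mathcal C$ be the set of beliefs reachable from $b$ by such steps. They are rearrangements of $b$, so $|\mathcal C|\le N$. Suppose that no member of $\mathcal C$ is terminal and that all optimal actions on $\mathcal C$ are neutral.

Let $v$ be the maximum of the numbers $g(b')$ and $E_aV(b')$, where $b'\in\mathcal C$ and $a$ is not optimal at $b'$. There are finitely many such numbers, so $v<\max_{\mathcal C}V$.

We show by induction that $V_t\le v$ on $\mathcal C$. Stopping gives at most $v$. A non-optimal action gives $E_aV_t\le E_aV\le v$. An optimal action has all its revealed successors in $\mathcal C$, so $E_aV_t\le v$ by (3). Hence $V\le v$ on $\mathcal C$, a contradiction. $\square$

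### Limit-sure stopping

Let $\mathcal T$ be a nonempty family of subsets of $S$, and take $g(b)=\max_{W\in\mathcal T}b(W)$. On stopping, the controller names a set $W\in\mathcal T$ and wins if the state lies in $W$.

Let $\mathcal W(\mathcal T)$ be the family of sets $B$ such that, for every $\zeta>0$, one deterministic stopping policy of bounded length wins with probability at least $1-\zeta$ from every state of $B$. This family is closed under subsets. Also, $V(b)=1$ if and only if $\operatorname{supp}b\in\mathcal W(\mathcal T)$.

**Proposition 6.** The family $\mathcal W(\mathcal T)$ is computable in time $2^{O(n)}$ times a polynomial in the size of the POMDP.

*Proof.* Call a set *covered* if it is contained in a member of $\mathcal T$. For a family $\mathcal F$, call an action *$\mathcal F$-safe* at $B$ if all successor supports belong to $\mathcal F$. Call $B$ *$\mathcal F$-viable* if it is covered or satisfies both of the following conditions.

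1. $B$ has an $\mathcal F$-safe action.
2. If $B$ is clean, then a possibly empty sequence of revealed steps under $\mathcal F$-safe neutral actions leads from $B$ to a set that is covered or has an $\mathcal F$-safe non-neutral action.

Let $\Psi(\mathcal F)$ consist of the sets all of whose subsets are $\mathcal F$-viable. The operator $\Psi$ is monotone and is evaluated by graph search on subsets of $S$. Its greatest fixed point $\mathcal F^*$ is therefore computable in the stated time. We show that $\mathcal F^*$ equals $\mathcal W=\mathcal W(\mathcal T)$.

At a belief of value 1, every optimal action is $\mathcal W$-safe. If such a belief is terminal, its support is covered. By Lemma 5, every member of $\mathcal W$ is thus $\mathcal W$-viable. So $\mathcal W\subseteq\Psi(\mathcal W)$, and hence $\mathcal W\subseteq\mathcal F^*$.

Conversely, $\mathcal F^*$ is closed under subsets, so the beliefs with support in $\mathcal F^*$ form a compact set. Suppose that $V$ has a minimum $v<1$ on this set. Let $\mathcal M$ be the compact set of minimisers. No member of $\mathcal M$ has covered support.

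If $b\in\mathcal M$ and $a$ is $\mathcal F^*$-safe at its support, then $v\ge E_aV(b)$, while every successor has value at least $v$. So all successors lie in $\mathcal M$. By condition 1 and (1), $\mathcal M$ contains a clean belief.

Choose a clean $b\in\mathcal M$ of maximal norm, and follow the path of condition 2. The path stays in $\mathcal M$ and preserves the norm. It cannot end at a covered set, so it ends at a belief with a safe non-neutral action. By Lemma 4, some revealed successor then has strictly larger norm. That successor is clean and lies in $\mathcal M$, a contradiction. $\square$

## 4. An effective comparison principle

We return to general $g$. The next result shows that an approximate supersolution of the Bellman equation is an approximate upper bound on $V$, although there is no discounting.

For $0<\varepsilon\le1/2$, put $C=9NR^4$ and
$$T(\varepsilon)=\begin{cases}\lceil K^{mN+2}/\varepsilon\rceil&\text{if the POMDP is lumpable},\\ \lceil\varepsilon^{-C^{m+1}}\rceil&\text{otherwise.}\end{cases}$$
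This number does not depend on $g$.

**Theorem 7.** Let $\eta=1/T(\varepsilon)$. Suppose that $L:\Delta(S)\to\mathbb R$ is 1-Lipschitz, that $L\ge g$, and that $E_aL\le L+\eta$ for every $a$. Then $V\le L+\varepsilon$.

*Proof.* Suppose that $D=\max(V-L)>\varepsilon$, and put
$$e=D+\eta-V+L .$$
The function $e$ is 2-Lipschitz, has minimum $\eta$, and exceeds $\varepsilon$ at every terminal belief.

If $a$ is optimal at $b$, then $E_ae(b)\le e(b)+\eta\le2e(b)$. So a successor $b'$ of probability at least $p$ under an optimal action satisfies
$$e(b')\le2e(b)/p.\tag{4}$$
By (2), a revealed step under an optimal action therefore multiplies $e$ by:

- at most $K$, if $\lambda_y>0$ on all of $\operatorname{supp}b$;
- at most $K/\tau$, if all positive weights of $b$ are at least $\tau$.

A minimiser of $e$ is not terminal, since $\eta<\varepsilon$. It thus has an optimal action. By (1) and (4),
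$$\text{some clean belief has }e\le K\eta.\tag{5}$$

We contradict (5) by proving, by induction on $k\le m$, that $e\ge\varepsilon_k$ on clean beliefs with support size at most $k$. The numbers $\varepsilon=\varepsilon_0\ge\varepsilon_1\ge\cdots$ are specified below. The case $k=0$ is vacuous. For the induction step, let $b$ be clean with support size exactly $k$.

**The lumpable case.** Put $\varepsilon_k=\varepsilon K^{-kN}$. No action is informative, so a non-neutral action merges two states in some revealed successor. By Lemma 5, at most $N$ revealed steps under optimal actions lead from $b$ to a terminal belief or to a smaller support. There $e\ge\varepsilon_{k-1}$.

Each step multiplies $e$ by at most $K$, so $e(b)\ge\varepsilon_k$. This completes the induction. Since $K\eta<\varepsilon_m$, it contradicts (5).

**The general case.** Put $\varepsilon_k=\varepsilon^{C^k}$ and $\tau=\varepsilon_{k-1}/4$. For a belief with support size $k$, let $G$ be the geometric mean of its positive weights.

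*Claim.* Suppose that $a$ is non-neutral at a clean belief $b'$ with support size $k$, and that all revealed successors have support size $k$. Then one of them has $G\le(1-R^{-3})\,G(b')$.

Under these assumptions, whenever $\pi_y>0$, the function $\lambda_y$ is positive and $f_y$ is injective on the support. So $a$ is informative. Write GM and AM for the geometric and arithmetic means over $\operatorname{supp}b'$. Then
$$\sum_y\pi_y\,G\big((b')^y\big)=G(b')\sum_y\mathrm{GM}(\lambda_y),\qquad\sum_y\mathrm{AM}(\lambda_y)=1 .$$
Some $\lambda_y$ takes two values $x,x'$ with $|x-x'|\ge1/R$. Replace both by $\sqrt{xx'}$ and apply the AM–GM inequality. This gives
$$\mathrm{AM}(\lambda_y)-\mathrm{GM}(\lambda_y)\ge\frac{(\sqrt x-\sqrt{x'})^2}{k}\ge\frac1{4kR^2}\ge R^{-3}.$$
Hence $\sum_y\mathrm{GM}(\lambda_y)\le1-R^{-3}$, which proves the claim.

Now build a path from $b$ by repeating the following round.

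1. If some positive weight is at most $\tau$, finish. Deleting that weight and renormalising moves the belief by at most $\tau$ and reduces its support. So the current belief has $e\ge\varepsilon_{k-1}-2\tau\ge\tau$.
2. Otherwise follow the path of Lemma 5, which preserves the weights. If it ends at a terminal belief, finish. There $e>\varepsilon\ge\tau$.
3. Otherwise take an optimal non-neutral action. If some revealed successor has smaller support, move to it and finish. There $e\ge\varepsilon_{k-1}\ge\tau$.
4. Otherwise move to the successor given by the claim.

After $J=\lceil R^3\ln(1/\tau)\rceil$ complete rounds we have $G\le\tau$, and rule 1 applies. The path therefore has at most $NJ$ steps. Each step multiplies $e$ by at most $K$, except that a last step under rule 3 may multiply it by $K/\tau$. At the end $e\ge\tau$. Thus
$$e(b)\ge\tau^2K^{-NJ}.$$
We have $\ln K\le R$, $J\le2R^3\ln(1/\tau)$ and $1/\tau\le\varepsilon_{k-1}^{-3}$. Hence
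$$\ln\frac1{e(b)}\le(2+2NR^4)\ln\frac1\tau\le9NR^4\ln\frac1{\varepsilon_{k-1}}=\ln\frac1{\varepsilon_k}.$$
This completes the induction. Finally $K\eta\le K\varepsilon_m^{C}\le K2^{1-C}\varepsilon_m<\varepsilon_m$, contradicting (5). $\square$

**Corollary 8.** We have $V\le V_{T(\varepsilon)}+\varepsilon$. In a lumpable POMDP, some policy stops almost surely and attains $V$.

*Proof.* Let $T=T(\varepsilon)$ and $L=\frac1T\sum_{t<T}V_t$. Then $g\le L\le V_T$, and
$$E_aL\le\frac1T\sum_{t<T}V_{t+1}\le L+\frac1T .$$
Theorem 7 gives the first assertion.

In the lumpable case, stop at terminal beliefs, and elsewhere play a uniformly random optimal action. One step can make the belief clean, by (1). After that, at most $N$ revealed steps reach a terminal belief or reduce the support, by Lemma 5. So from every belief the policy stops within $mN+1$ steps with probability at least $(|A|R^2)^{-(mN+1)}$.

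The policy therefore stops almost surely. Until it stops, $V(b_t)$ is a bounded martingale. Its expected payoff is thus the initial value of $V$. $\square$

## 5. From parity to stopping

After taking the product with the DPA, we may assume that priorities are attached to states. Let $I$ consist of 0 and the even priorities in use. For $k\in I$, let $\Phi_k$ be the event that all priorities are at least $k$ and that $k$ occurs infinitely often.

Call $X\subseteq S\times I$ *good* if, for every $\zeta>0$, one policy $\sigma$ satisfies
$$\mathbb P_s^\sigma(\Phi_k)\ge1-\zeta\quad\text{for all }(s,k)\in X.$$
There are finitely many sets $X$. So there is $\theta\in(0,1)$ such that the condition for $\zeta=\theta$ already implies that $X$ is good. We do not need to compute $\theta$.

Fix a policy $\sigma$. Let $h_t$ be the observed history at time $t$, and let $\sigma[h_t]$ be the continuation policy. The set
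$$X_t=\{(s,k):\mathbb P_s^{\sigma[h_t]}(\Phi_k)\ge1-\theta\}$$
is good and depends only on $h_t$.

Let $\Phi_k^t$ be the event that the suffix from time $t$ satisfies $\Phi_k$. Let $\mathcal H_t$ be the σ-field of the full history up to $s_t$, including the hidden states. Put
$$\xi_t^k=\mathbb P(\Phi_k^t\mid\mathcal H_t)=\mathbb P_{s_t}^{\sigma[h_t]}(\Phi_k).$$
Then $(s_t,k)\in X_t$ if and only if $\xi_t^k\ge1-\theta$.

**Lemma 9.** Let $\mathcal T$ be the family of projections to $S$ of good sets. The parity value equals the stopping value $V(b_0)$ for $\mathcal T$.

*Proof.* After stopping and naming $W$, the controller can choose a good set projecting onto $W$ and switch to one of its policies, with $\zeta$ arbitrarily small. Parity ignores finite prefixes, so the parity value is at least $V(b_0)$.

Conversely, fix $\sigma$. As $t$ grows, $\Phi_k^t$ increases to the event $\Lambda_k$ that the least priority seen infinitely often is $k$. By Lévy's zero–one law,
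$$\mathbb E\big|\xi_t^k-\mathbf 1_{\Lambda_k}\big|\le\mathbb P(\Lambda_k\setminus\Phi_k^t)+\mathbb E\big|\mathbb P(\Lambda_k\mid\mathcal H_t)-\mathbf 1_{\Lambda_k}\big|\longrightarrow0 .$$
Hence $\mathbb P(\Lambda_k\text{ and }(s_t,k)\notin X_t)\to0$. Stopping at time $t$ and naming the projection of $X_t$ therefore wins with probability at least $\sum_{k\in I}\mathbb P(\Lambda_k)-o(1)$. The sum is the winning probability of $\sigma$. $\square$

To compute the good sets, form the *monitored POMDP* on $S\times I\times\{\mathsf{wait},\mathsf{done},\mathsf{fail}\}$. The component $k\in I$ never changes. On leaving a state $s$, the status is updated as follows.

- It becomes $\mathsf{fail}$ if it already was $\mathsf{fail}$, or if $\mathrm{pri}(s)<k$.
- Otherwise it becomes $\mathsf{done}$ if $\mathrm{pri}(s)=k$.
- Otherwise it is unchanged.

This is a product with a deterministic automaton. It is therefore block-revealing, and it is lumpable if the original POMDP is.

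For a family $\mathcal X$ of subsets of $S\times I$ containing $\emptyset$, define
$$\Gamma(\mathcal X)=\Big\{X:\ X\times\{\mathsf{wait}\}\in\mathcal W\big(\{X'\times\{\mathsf{done}\}:X'\in\mathcal X\}\big)\Big\},$$
where $\mathcal W$ refers to the monitored POMDP. The operator $\Gamma$ is monotone.

**Lemma 10.** The good sets form the greatest fixed point of $\Gamma$. They are computable in time $2^{O(n^2)}$ times a polynomial in the size of the POMDP.

*Proof.* Let $X$ be good, and let $\sigma$ witness this with error $\zeta$. Play $\sigma$, stop at time $t$, and name $X_t\times\{\mathsf{done}\}$.

Start from $(s,k,\mathsf{wait})$ with $(s,k)\in X$. For large $t$, the status is $\mathsf{done}$ with probability at least $1-2\zeta$. Since $\Phi_k\subseteq\Phi_k^t$, we have $\mathbb E(1-\xi_t^k)\le\zeta$. Markov's inequality gives $\mathbb P((s_t,k)\notin X_t)\le\zeta/\theta$. As $\zeta$ is arbitrary, the family of good sets is contained in its image under $\Gamma$.

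Conversely, let $\mathcal X\subseteq\Gamma(\mathcal X)$, let $X\in\mathcal X$, and let $0<\zeta<1$. Play in rounds, starting with the set $X$. In round $i\ge1$, use a bounded stopping policy for the current set with error at most $\zeta2^{-i}$. It names the set for the next round. If it names $\emptyset$, the round has failed and we continue arbitrarily. For a nonempty set the policy takes at least one step, since stopping at once always loses.

From any $(s,k)\in X$, all rounds succeed with probability at least $1-\zeta$. A successful round sees priority $k$ and no smaller priority. So $X$ is good.

The fixed-point iteration takes $2^{O(n^2)}$ steps. Each step applies Proposition 6 to a POMDP with $O(n^2)$ states. $\square$

## 6. The upper bounds

For DPA objectives, we form the product and compute the family $\mathcal T$ of Lemma 9 in exponential time, using Lemma 10. The parameters $n,m,R$ then refer to the product. We may assume $\varepsilon\le1/2$.

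### Theorem 1(a)

By Lemma 9, the value is 1 if and only if $\operatorname{supp}b_0\in\mathcal W(\mathcal T)$. Proposition 6 decides this in exponential time.

### Theorems 1(b) and 2(b)

Let $T=T(\varepsilon/2)$. By Corollary 8 it suffices to compute $V_T(b_0)$ within $\varepsilon/2$.

Take $H=\lceil2n(T+1)/\varepsilon\rceil$, and consider the grid of beliefs whose coordinates are multiples of $1/H$. Run the recursion for $V_t$ on this grid, rounding each successor to a grid point within distance $n/H$. Each $V_t$ is 1-Lipschitz, so by induction the error after $t$ iterations is at most $tn/H$. Rounding $b_0$ adds at most $n/H$.

With exact arithmetic, the running time is $(nT/\varepsilon)^{O(n)}$ times a polynomial in the input size. In general $\log T$ is at most exponential in the input size, which gives Theorem 1(b).

The product of a revealing POMDP with a DPA is lumpable and has width $m=|Q|$. In that case $\log T\le|Q|!\cdot\mathrm{poly}(\text{input size})$, which gives Theorem 2(b).

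### Theorem 2(a)

Both the product and its monitored POMDP are lumpable. By Corollary 8, each round in the proof of Lemma 10 can be played so that it ends and succeeds with probability 1. For this, use the optimal stopping policy from the uniform belief on $X\times\{\mathsf{wait}\}$.

Thus every good set $X$ has one policy that satisfies $\Phi_k$ almost surely from every $(s,k)\in X$. Follow an optimal stopping policy for $\mathcal T$, and then switch to such a policy. By Lemma 9 the result is optimal.

### Theorem 3

We use the block-revealing form described in Section 1. The initial belief is clean, and every successor is a revealed successor. In particular, support sizes never increase. We build a finite MDP in which rounding occurs only at informative steps.

Put $\tau=1/\lceil2n/\varepsilon\rceil$ and $H=2R^2/\tau^3$. Let $\mathcal G$ be the set of clean beliefs whose positive coordinates are multiples of $1/H$ and are at least $\tau$.

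Define a rounding $\rho$ from clean beliefs to $\mathcal G$ as follows. Choose a largest coordinate. Delete all coordinates below $\tau$, round the other non-chosen coordinates down to multiples of $1/H$, and add the removed mass to the chosen coordinate. This rounding has three properties.

- It fixes $\mathcal G$ and never enlarges the support.
- It never decreases the norm, since it moves mass to a largest coordinate.
- It moves a belief by at most $n/H$, plus $\tau$ for each deleted state.

Consider the finite MDP on $\mathcal G$ that starts at $\rho(b_0)$ and rounds each successor by $\rho$. An uninformative action causes no rounding, since its successors already lie in $\mathcal G$.

By Lemma 4, the squared norm is a submartingale in $[0,1]$. It gains at least $(\tau/R)^2$ in expectation at each informative step. So under every policy the expected number of informative steps is at most $R^2/\tau^2$. There are at most $n$ deletions in total. The expected total rounding distance, including the initial rounding, is therefore at most
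$$\Big(\frac{R^2}{\tau^2}+1\Big)\frac nH+n\tau\le2n\tau\le\varepsilon .$$

Let $\tilde b_i$ be the state of this MDP at time $i$, and let $d_i$ be the rounding distance accumulated so far. Fix a horizon $t$.

Under any policy, $V_{t-i}(\tilde b_i)-d_i$ is a supermartingale, and $g\le V_{t-i}$. Now take the policy that makes a maximising choice in the recursion for $V_{t-i}(\tilde b_i)$. Under it, $V_{t-i}(\tilde b_i)+d_i$ is a submartingale until stopping, and $g=V_{t-i}$ on stopping.

By optional stopping, the horizon-$t$ stopping value of the finite MDP is within $\varepsilon$ of $V_t(b_0)$. Letting $t\to\infty$, its stopping value is within $\varepsilon$ of $V(b_0)$. The MDP has at most $(H+1)^n$ states, so linear programming solves it in exponential time.

### Theorem 1(c)

Take rational rewards $S\times A\to[0,1]$. Let $v_T$ be the optimal expected average of the first $T$ rewards. Let $v$ be the long-run average value from $b_0$, that is, the supremum over policies of the liminf of the expected averages.

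We use two facts that hold for all finite POMDPs. First, $v_T(b_0)\to v$ [14]. Second, $v$ is the supremum of the payoffs of deterministic finite-memory policies [5]. These payoffs are computable from finite Markov chains. Enumerating the policies therefore gives lower bounds converging to $v$.

For upper bounds, let $T=T(\varepsilon)$. Since rewards lie in $[0,1]$,
$$T\,E_av_T\le(T+1)v_{T+1}\le Tv_T+1.$$
So Theorem 7 applies with $g=L=v_T$, and gives $V\le v_T+\varepsilon$.

Under any policy, the expected average reward over the $T$ steps starting at time $t$ is at most $\mathbb E\,v_T(b_t)\le V(b_0)$. Hence
$$v\le v_{T(\varepsilon)}(b_0)+\varepsilon .$$
These upper bounds are computable and tend to $v$ as $\varepsilon\to0$. Compute both sequences until they are close enough.

## 7. The lower bounds

### EXPTIME-hardness in Theorems 1–3

We use a theorem of Goldwasser, Kalai and Rothblum [9]: *every language in P has a public-coin interactive proof, with perfect completeness and soundness error at most $1/2$, whose verifier uses logarithmic space and polynomial time.*

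Apply this theorem to an exponentially padded version of a language in EXPTIME. The padding is simulated by a counter. From an instance $x$ we obtain, in polynomial time, a one-tape verifier with $p=\mathrm{poly}(|x|)$ cells and the following properties.

- Each step reads one prover bit and one public fair coin.
- Every run halts within $2^p$ steps.
- On a positive instance, some prover makes it accept surely.
- On a negative instance, it rejects with probability at least $1/2$ against every prover.

We monitor one secret tape cell, a device that goes back to Reif [13]. A state of the POMDP stores a cell index $i$, the contents of cell $i$, the control state and the head position. Initially $i$ is uniform. There are also an accepting sink and a rejecting sink. The objective is to reach the accepting sink.

An action consists of a prover bit and a claim about the symbol under the head. The signal is the coin, and the sinks also emit fair coins. If the head is at $i$ and the claim is false, the POMDP rejects. Otherwise it simulates one verifier step using the claimed symbol, and enters the corresponding sink if the verifier halts. It also rejects if the head leaves the tape. This POMDP has polynomial size and is posterior-deterministic.

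On a positive instance, truthful play wins surely.

On a negative instance, fix any policy. The actions and signals are independent of $i$. Their prover bits and coins determine a true run of the verifier, which rejects with probability at least $1/2$. Condition on actions and signals that give a rejecting run. If all claims along the run are true, the POMDP rejects. Otherwise the first false claim is caught with probability $1/p$.

So the POMDP rejects within $2^p$ steps with probability at least $1/(2p)$. Its value is 1 on positive instances and at most $1-1/(2p)$ on negative ones. This proves hardness in Theorems 1(a) and 3.

To obtain a revealing POMDP, fix an integer $r\ge1$ and chain $4pr$ copies of this construction. Each copy uses a fresh uniform index $i$, and all copies must accept. On every transition, independently with probability $\gamma=2^{-p}/(8p)$, replace the signal by a report of the coin and the new state.

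Positive instances are still won surely. For a negative instance, condition on the full history before a copy is entered. The probability of a revelation on entry, or during the next $2^p$ steps, is at most $(2^p+1)\gamma\le1/(4p)$. By coupling with the construction without revelations, the copy rejects with probability at least $1/(2p)-1/(4p)=1/(4p)$.

The value is therefore at most $(1-1/(4p))^{4pr}\le \exp(-r)$. Choosing $r$ with $\exp(-r)<1-2\varepsilon$ proves Theorem 2(c) and the hardness in Theorem 2(a). This completes the proofs of Theorems 1–3. $\square$

### Automata that read signals

**Proposition 11.** If the DPA may also read the signals, then the value of a revealing POMDP cannot be approximated by any algorithm.

*Proof.* For a probabilistic finite automaton, it is undecidable whether the supremum $\alpha$ of its acceptance probabilities is at least $2/3$ or at most $1/3$, given that one of these holds [6, 11].

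View the automaton as a POMDP whose actions are its letters. Add an action *reset*, which returns to the initial state, and an action *commit*, which leaves the state unchanged. Each transition independently reveals the new state with probability $1/2$, and otherwise emits a blank. This POMDP is revealing.

The objective requires that *commit* is eventually played. At the first *commit*, the state must be accepting, and every letter since the last reset (or since the start) must have been followed by a blank. A DPA reading signals can check this.

For any word $w$, the controller can retry $w$ until all its signals are blank, and then commit. This achieves the acceptance probability of $w$.

Conversely, condition on an observed history at the first *commit* that meets the requirement on blanks. The state is then distributed as after the word played since the last reset, so it is accepting with probability at most $\alpha$. The value is therefore exactly $\alpha$. $\square$
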